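\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{On the regularity of critical subsolutions of\\ sub-Riemannian Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Critical subsolutions whose horizontal derivative is H\"older continuous with every exponent less than one are constructed for Tonelli Hamiltonians on sub-Riemannian manifolds of step two. No hypothesis on singular minimizers is imposed. Both the exponent and the step are shown to be optimal: Bernard's $C^{1,1}$ theorem can fail in step two, and the $C^1$ theorem of Fathi and Siconolfi can fail in step three.
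\end{abstract}

{\it
\begin{center}
\begin{tabular}{ll}
Keywords:&Hamilton--Jacobi equations, weak KAM theory,\\
&sub-Riemannian geometry, Lasry--Lions regularization.\\[1mm]
2020 MSC:&49L25, 35F21, 37J51, 53C17, 35B65.
\end{tabular}
\end{center}
}

\section{Introduction}

We are concerned with the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
H(x,Xu)=c\quad\mbox{in }M.
\end{equation}
Here, $M$ is a closed connected manifold, $X_1,\dots,X_m$ are smooth vector fields on $M$, and $Xu:=(X_1u,\dots,X_mu)$ is the horizontal derivative of $u$. The function $H$ is smooth on $M\times\R^m$, and it is superlinear with positive definite Hessian in its second variable. When the vector fields satisfy H\"ormander's condition, there is a least constant $c=c(H)$ for which (\ref{HJ}) has a viscosity subsolution. Subsolutions at this level are called critical. We ask how regular a critical subsolution can be chosen to be.

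This question comes from weak KAM theory \cite{Fa}. Mollification raises the level $c$, and so it cannot be used at $c(H)$. Moreover, the derivative of a critical subsolution is prescribed on the Aubry set, so that its regularity contains Mather's graph theorem \cite{Ma}.

When the $X_i$ span every tangent space, the answer is known. A.~Fathi and A.~Siconolfi proved in \cite{FS} that there is a critical subsolution of class $C^1$. Then, P.~Bernard obtained the optimal class $C^{1,1}$ in \cite{Be1} by adapting the regularization of J.-M.~Lasry and P.-L.~Lions \cite{LL}. See \cite{Be2,Za} for related results.

For nonholonomic systems, weak KAM theory was developed by D.~Gomes \cite{Go}, by A.~Agrachev and P.~Lee \cite{AL2}, and by P.~Cannarsa and C.~Mendico \cite{CM}. The classical regularity arguments rely on the semiconcavity of the minimal action. This property holds in the absence of singular minimizers \cite{CR}. However, it already fails in Carnot groups of step two \cite{MM}, and constant curves are singular even for contact structures. As far as we know, it has remained open whether the theorems of \cite{FS} and \cite{Be1} are true for (\ref{HJ}) with $Xu$ in place of $Du$.

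Our purpose is to answer both questions. We prove the following.
\begin{itemize}
\item In step two, there is always a critical subsolution for which $Xu$ is H\"older continuous, with every exponent $\beta<1$, in the Carnot--Carath\'eodory distance.
\item In step two, the exponent $\beta=1$ may be unattainable.
\item In step three, there may be no critical subsolution for which $Xu$ is continuous.
\end{itemize}
The first assertion follows from a regularization theorem for Lipschitz subsolutions, which holds for arbitrary smooth vector fields.

A single Lasry--Lions step, as in \cite{Be1}, is not sufficient for our proof, because the data are only Lipschitz in the non-horizontal directions. We use infinitely many steps on shrinking time scales. Around an extremal, each step agrees, up to a small relative error, with an inf-sup convolution whose kernel is governed by a controllability Gramian. This gives an improvement of flatness, in the spirit of \cite{Ca}, on ellipsoids which depend on the approximating slope.

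Several ingredients are taken from earlier work. The three-fold composition in (\ref{op}) is an asymmetric form of the operator in \cite{Be2}. The derivation of Lipschitz estimates from the failure of the Goh condition is due to \cite{AL1} (see also \cite{ABB}); we include a proof adapted to our setting. The example of step two uses the branching mechanism of T.~Mietton and L.~Rizzi \cite{MR}, and the example of step three uses the Martinet geometry behind R.~Montgomery's abnormal minimizer \cite{Mo}.

The plan is as follows. Section 2 contains definitions, basic facts and the statements of the theorems. The Lipschitz estimate is proved in Section 3, and the regularization is carried out in Section 4. The two examples are given in Section 5. In the Appendix, we recall the construction of a weak KAM solution.

\section{Preliminaries and main results}

Let $n:=\dim M$. We fix a Riemannian metric on $M$ with distance $d_0$. The word \emph{Lipschitz} and the symbol $\Lip$ refer to $d_0$ unless otherwise stated. We write
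\[
x+y:=\exp_xy\quad\mbox{for }y\in T_xM\simeq\R^n,\ |y|\le r_0,
\]
where $r_0>0$ is so small that these charts are $2$-bi-Lipschitz. Covectors are written as rows, and a number added to a matrix stands for that multiple of the identity.

Set $X(x)v:=\sum_iv_iX_i(x)$ for $v\in\R^m$. A curve $\gamma$ is \emph{horizontal with control} $v\in L^2$ if $\dot\gamma=X(\gamma)v$ a.e. The Carnot--Carath\'eodory distance $d_X(x,x')\in[0,\infty]$ is the infimum of $\int|v|$ over horizontal curves from $x$ to $x'$. We say that $X$ has \emph{step at most} $r$ if the brackets of the $X_i$ of length at most $r$ span every tangent space. \emph{H\"ormander's condition} means that this holds for some $r$. In that case, $d_X$ is finite and induces the topology of $M$.

We always suppose that
\begin{equation}\label{AH}
H\in C^\infty(M\times\R^m),\quad H_{pp}>0,\quad\mbox{and}\quad\lim_{|p|\to\infty}\min_{x\in M}\frac{H(x,p)}{|p|}=\infty,
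\end{equation}
and we set
\[
L(x,v):=\max_{p}\{p\cdot v-H(x,p)\},\qquad\cH(x,\lambda):=H(x,\lambda X(x))\quad\mbox{for }\lambda\in T_x^*M.
\]
The $X_i$ need not be independent. Thus, every Tonelli Hamiltonian on the dual of a subbundle of $TM$ can be written in this form.

\begin{dfn}
A function $u\in C(M)$ is a subsolution of $(\ref{HJ})$ if $H(x,X\phi(x))\le c$ whenever $\phi$ is smooth and $u-\phi$ has a local maximum at $x$.

We write $u\in C^1_X(M)$ if $u$ is continuous and its derivatives $X_iu$ along the integral curves of the $X_i$ exist and are continuous on $M$. For $\beta\in(0,1]$, we write $u\in C^{1,\beta}_X(M)$ if, in addition,
\[
|Xu(x)-Xu(x')|\le C\,d_X(x,x')^\beta\quad\mbox{for some }C>0\mbox{ and all }x,x'\in M.
\]
\end{dfn}

\begin{rem}\label{chain}
If $u\in C^1_X(M)$, then $\frac d{dt}u(\gamma)=Xu(\gamma)\cdot v$ along horizontal curves. Indeed, such a curve is a uniform limit of concatenations of integral curves of multiples of the $X_i$, with weakly convergent controls.
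\end{rem}

\subsection{Basic properties}

Given $c$, we may change $H$ for large $|p|$ so that it equals $C|p|^2-C'$ near infinity, while keeping (\ref{AH}), the set $\{H\le c\}$ and the values of $H$ near this set. This does not affect subsolutions at levels up to $c$. We may also subtract $c$ from $H$. Hence, in this subsection, in Sections 3 and 4, and in the Appendix, we assume that
\begin{equation}\label{norm}
c=0,\quad C^{-1}\le L_{vv}\le C,\quad\mbox{and}\quad|L_x|+|L_{xv}|+|L_{xx}|\le C.
\end{equation}

We first recall the suboptimality principle (cf. Chapter III of \cite{BC}).

\begin{prop}\label{dom}
A function $u\in C(M)$ is a subsolution if and only if
\begin{equation}\label{eq:dom}
u(\gamma(t))-u(\gamma(0))\le\int_0^tL(\gamma,v)\,d\tau
\end{equation}
for every horizontal curve $\gamma:[0,t]\to M$ with control $v$.
\end{prop}

A curve giving equality in (\ref{eq:dom}) is said to be \emph{calibrated} by $u$. By Remark \ref{chain}, a function $u\in C^1_X(M)$ is a subsolution if and only if $H(x,Xu)\le0$ everywhere. Also, (\ref{eq:dom}) shows that subsolutions are equi-Lipschitz with respect to $d_X$. Under H\"ormander's condition, the Ascoli--Arzel\`a theorem therefore shows that the least level $c(H)$ exists.

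We use the Lax--Oleinik semigroups
\begin{align*}
T_tu(x)&:=\inf\Big\{u(\gamma(0))+\int_0^tL(\gamma,v)\,d\tau:\gamma(t)=x\Big\},\\
\check T_tu(x)&:=\sup\Big\{u(\gamma(t))-\int_0^tL(\gamma,v)\,d\tau:\gamma(0)=x\Big\}.
\end{align*}
For $u\in C(M)$, both extrema are attained, by weak compactness of the controls in $L^2$.

\begin{prop}\label{LO}
Let $\Lip u\le A$ and $0<t\le1$. Then optimal controls for $T_tu$ and $\check T_tu$ satisfy $\int_0^t|v|^2\le C_At$, and
\[
\max\{\Lip T_tu,\ \Lip\check T_tu\}\le\Lip u+C_At.
\]
If $u$ is a subsolution, then so are $T_tu$ and $\check T_tu$.
\end{prop}

\begin{proof}
Comparison with the zero control gives $\int|v|^2\le Ct+CA\int|v|$, which yields the first estimate. Use an optimal control for $x$ at another point $x'$. The two curves stay within distance $e^{C_At}d_0(x,x')$ of each other, and $L_x$ is bounded. This gives the second estimate.

Finally, (\ref{eq:dom}) is equivalent to $u\le T_su$ for all $s>0$, and also to $\check T_su\le u$ for all $s>0$. These two properties are preserved by $T_t$ and by $\check T_t$, respectively.
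\end{proof}

We next introduce coordinates which move with an extremal. For $\lambda\in T_x^*M$, let $(\gamma(\tau),\lambda(\tau))$ be the trajectory of the Hamiltonian $\cH$ through $(x,\lambda)$ at $\tau=0$, and set $v:=H_p(\gamma,\lambda(\cdot)X(\gamma))$. In local coordinates,
\begin{equation}\label{ham}
\dot\gamma=X(\gamma)v,\quad\lambda(\tau)X(\gamma)=L_v(\gamma,v),\quad\dot\lambda(\tau)=L_x(\gamma,v)-\lambda(\tau)\,\partial_x(Xv).
\end{equation}
Let $\Phi_\tau$ be the flow of the time-dependent field $X(\cdot)v(\tau)$, with $\Phi_0=\mathrm{id}$. For $|\tau|\le1$, $|y|\le r_0$ and $a\in\R^m$, we set
\begin{align*}
\Psi_\tau(y)&:=\Phi_\tau(x+y),\qquad b(\tau,y):=D\Psi_\tau(y)^{-1}X(\Psi_\tau(y)),\\
g(\tau,y)&:=\lambda y+\int_0^\tau L(\Psi_\sigma(y),v(\sigma))\,d\sigma,\\
\ell(\tau,y,a)&:=L(\Psi_\tau(y),v(\tau)+a)-L(\Psi_\tau(y),v(\tau))-g_y(\tau,y)b(\tau,y)a.
\end{align*}
We abbreviate $b_0(\tau):=b(\tau,0)$ and $\ell_0(\tau,a):=\ell(\tau,0,a)$. Note that $b_0(0)=X(x)$.

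\begin{prop}\label{frame}
A curve $\Psi_\tau(y(\tau))$ is horizontal with control $v+a$ if and only if $\dot y=b(\tau,y)a$. In this case,
\begin{equation}\label{action}
L(\Psi_\tau(y),v+a)=\ell(\tau,y,a)+\frac d{d\tau}g(\tau,y(\tau)).
\end{equation}
Moreover, $g_y(\tau,0)=\lambda(\tau)D\Psi_\tau(0)$, and
\begin{equation}\label{ell0}
\ell(\tau,y,0)=0,\quad\ell_a(\tau,0,0)=0,\quad C^{-1}\le\ell_{aa}\le C.
\end{equation}
If $|\lambda|\le2A$, then each derivative of $b$ and $g$ is bounded uniformly in $(x,\lambda)$, and
\begin{equation}\label{ell1}
|\ell_y|\le C_A|a|,\quad|\ell_{ay}|\le C_A.
\end{equation}
\end{prop}

\begin{proof}
The first assertion and (\ref{action}) follow from the chain rule. By (\ref{ham}),
\[
\frac d{d\tau}\big(\lambda(\tau)D\Psi_\tau(0)\big)=L_x(\gamma,v)D\Psi_\tau(0).
\]
This gives the formula for $g_y(\tau,0)$. Hence $g_y(\tau,0)b_0(\tau)=L_v(\gamma,v)$, and (\ref{ell0}) follows. The remaining bounds follow from compactness and (\ref{norm}).
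\end{proof}

\subsection{Main results}

The first theorem requires no bracket condition.

\begin{thm}\label{thm:reg}
Assume $(\ref{AH})$. Every Lipschitz subsolution of $(\ref{HJ})$ is a uniform limit of Lipschitz subsolutions $u\in C^1_X(M)$ of the same equation which satisfy, for every $\beta\in(0,1)$ and some $C=C(u,\beta)$,
\begin{equation}\label{holder}
|Xu(x)-Xu(x')|\le C\min\big\{d_X(x,x'),\,d_0(x,x')^{1/2}\big\}^{\beta}\quad\mbox{for }x,x'\in M.
\end{equation}
\end{thm}

A horizontal curve $\gamma$ is called a \emph{Goh curve} if there is a nonzero covector which, when transported along $\gamma$ by the flow of $X(\cdot)v(\tau)$, annihilates all $X_i$ and $[X_i,X_j]$ at all times. From Theorem \ref{thm:reg}, we derive the following existence result.

\begin{thm}\label{thm:ex}
Assume $(\ref{AH})$, H\"ormander's condition, and one of the following:
\begin{enumerate}
\item[(i)] $X$ has step at most two;
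\item[(ii)] every Goh curve is constant, and $\min_\lambda\cH(x,\lambda)<c(H)$ for all $x\in M$.
\end{enumerate}
Then there is a critical subsolution $u$ which belongs to $C^{1,\beta}_X(M)$ for every $\beta\in(0,1)$.
\end{thm}

\begin{rem}
The first condition in (ii) holds for generic distributions of rank at least three \cite{CJT}.

Theorem \ref{thm:ex} contains a graph theorem. Indeed, by Remark \ref{chain}, a curve calibrated by $u$ has control $H_p(\gamma,Xu(\gamma))$. This applies to the curves of the Aubry set, which are calibrated by all critical subsolutions. Their control is therefore a function of the position, and this function is $\beta$-H\"older continuous with respect to $d_X$ for every $\beta<1$.
\end{rem}

The next two theorems show that case (i) is optimal. We set $\T:=\R/2\pi\mathbb Z$.

\begin{thm}\label{thm:two}
There are four pointwise independent smooth vector fields of step two on $\T^5$ and a smooth Hamiltonian $H=\frac12|p|^2+\omega(x)\cdot p-V(x)$ for which no critical subsolution belongs to $C^{1,1}_X(\T^5)$.
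\end{thm}

\begin{thm}\label{thm:three}
There are two pointwise independent smooth vector fields of step three on $\T^3$ and a smooth Hamiltonian $H=\frac12|p|^2+p_1-V(x)$ for which no critical subsolution belongs to $C^1_X(\T^3)$.
\end{thm}

Both examples use smooth functions which vanish to infinite order. We do not decide whether such examples exist with real-analytic data.

\section{Global Lipschitz estimates}

In this section, we assume H\"ormander's condition and $c(H)=0$. By Lemma \ref{kam} in the Appendix, there is a subsolution $u$ such that $T_1u=u$.

\begin{prop}[cf. \cite{AL1}]\label{lip}
Under (i) or (ii) of Theorem \ref{thm:ex}, this function $u$ is Lipschitz.
\end{prop}

\begin{proof}
It is enough to bound $|d\phi(x)|$ uniformly when a smooth function $\phi$ touches $u$ from below at $x$. Indeed, $-u$ is then a viscosity subsolution of $|Dw|=C$.

Let $\gamma:[0,1]\to M$ be optimal for $T_1u(x)$. It is calibrated by $u$. Hence its control $v$ locally minimizes $\int_0^1L-\phi(\gamma(1))$ among curves with the same initial point. The first variation shows that $\gamma$ lifts to a solution of (\ref{ham}) with $\lambda(1)=d\phi(x)$.

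By (\ref{eq:dom}), a linear change of time cannot decrease the action of $\gamma$. Thus $\int_0^1(v\cdot L_v-L)=0$, so that the conserved quantity $\cH$ is zero. In particular, $|v|\le C$.

We use the coordinates of Proposition \ref{frame} based at $(\gamma(0),\lambda(0))$. Since $v$ is bounded, the $y$-derivatives of $\Psi$, $b$ and $g-\lambda(0)y$ are bounded independently of $\phi$. Therefore,
\begin{equation}\label{first}
|\lambda(1)|\le C(|\lambda(0)|+1),\qquad|\lambda(0)b_0(\tau)|\le C,
\end{equation}
and $\ell_{ay}(\tau,0,0)=-\lambda(0)b_y(\tau,0)+O(1)$.

Take $a\in L^\infty$, set $Y(\tau):=\int_0^\tau b_0a$, and suppose that $Y(1)=0$. The solution of $\dot y=\theta\,b(\tau,y)a$, $y(0)=0$, satisfies $y=\theta Y+O(\theta^2)$. The function $g(1,\cdot)-\phi\circ\Psi_1$ has a critical point at $0$. Hence, minimality and (\ref{action}) give $\int_0^1\ell(\tau,y,\theta a)\ge-O(\theta^4)$. Dividing by $\theta^2$ and letting $\theta\to0$, we obtain
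\begin{equation}\label{second}
\int_0^1\lambda(0)\,\big(b_y(\tau,0)Y\big)a\,d\tau\le C\int_0^1|a|^2\,d\tau\quad\mbox{whenever }Y(1)=0.
\end{equation}

Suppose that $|\lambda(0)|\to\infty$ along a sequence of test functions. After passing to a subsequence, the curves converge uniformly, the controls converge weakly, the maps $b$ and $b_y$ converge uniformly, and $\lambda(0)/|\lambda(0)|$ converges to a unit covector $\mu$. We keep the same notation for the limits. By (\ref{first}), $\mu b_0\equiv0$. Since (\ref{second}) imposes only $n$ linear conditions on $a$, the quadratic form
\[
q(a):=\int_0^1\mu\,\big(b_y(\tau,0)Y\big)a\,d\tau
\]
cannot be positive definite on a subspace of $L^\infty$ of dimension $n+1$.

Let $b^1,\dots,b^m$ be the columns of $b$. Suppose that $\kappa:=\mu[b^i,b^j](\tau_0,0)>0$ for some $i,j$ and $\tau_0\in(0,1)$. Consider the loops $w:[0,1]\to\R^m$ whose only nonzero components are
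\[
w_i(\sigma)=\sum_{k=1}^{n+1}c_k\sin2\pi k\sigma,\qquad w_j(\sigma)=\sum_{k=1}^{n+1}c_k(1-\cos2\pi k\sigma).
\]
Let $a(\tau):=h^{-1}w'((\tau-\tau_0)/h)$ on $[\tau_0,\tau_0+h]$, and $a:=0$ elsewhere. As $h\to0$,
\[
q(a)\to\kappa\int_0^1w_iw_j'\,d\sigma=\pi\kappa\sum_kkc_k^2.
\]
Thus $q$ is positive definite on an $(n+1)$-dimensional space, which is impossible. By antisymmetry, all $\mu[b^i,b^j](\tau,0)$ vanish. Hence the limit curve is a Goh curve.

Under (i), there are no Goh curves. Under (ii), the limit curve is constant, say $\gamma\equiv x_0$, so that $X(x_0)v=0$ a.e. Then $L(x_0,v)\ge-\min_\lambda\cH(x_0,\lambda)>0$. On the other hand, lower semicontinuity of the action gives $\int_0^1L\le u(\gamma(1))-u(\gamma(0))=0$, a contradiction.

Therefore $\lambda(0)$ is bounded, and so is $\lambda(1)=d\phi(x)$ by (\ref{first}).
\end{proof}

\section{H\"older continuity of the horizontal derivative}

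We fix $A\ge1$ and consider only covectors with $|\lambda|\le2A$. Constants $C$ and $c_0$ depend only on $M$, $X$, $H$ and $A$. Constants $C_k$ may also depend on an integer $k\ge2$.

\subsection{Estimates at one scale}

Given $(x,\lambda)$ and an interval $I$, we define the Gramian
\[
\Gamma_I:=\int_Ib_0(\tau)b_0(\tau)^{\mathsf T}\,d\tau.
\]
For $0<\e\le s$, we define a quadratic form on $T_xM$ by
\[
N_{\lambda,s,\e}(y):=\big\langle(\Gamma_{[-s,s]}+\e)^{-1}y,y\big\rangle.
\]

\begin{dfn}
A function $u$ is $(s,\e,K)$-flat if, for every $x\in M$, there is $\lambda\in T_x^*M$ with $|\lambda|\le2A$ such that
\[
|u(x+y)-u(x)-\lambda y|\le K\big(\e+N_{\lambda,s,\e}(y)\big)\quad\mbox{for }|y|\le r_0.
\]
\end{dfn}

Since $\Gamma_{[-s,s]}+\e\le Cs$, we have
\begin{equation}\label{N1}
|y|^2\le Cs\,N_{\lambda,s,\e}(y).
\end{equation}
As $2|y|\le s+|y|^2/s$, every function with $\Lip u\le A$ is $(s,s,K_1)$-flat for a constant $K_1\ge1$ independent of $s$.

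The Gramians may be degenerate. The next lemma compares them on different intervals, up to an error of arbitrarily high order.

\begin{lem}\label{gram}
Let $J\subset[-\frac13,\frac13]$ be an interval, and let $3J$ be the concentric interval of length $3|J|$. Then
\[
b_0(\tau)b_0(\tau)^{\mathsf T}\le\frac{C_k}{|J|}\big(\Gamma_J+|J|^{2k+1}\big)\quad\mbox{for }\tau\in3J.
\]
\end{lem}

\begin{proof}
For a unit covector $\xi$, the function $\xi b_0$ differs on $3J$ from a polynomial $P$ of degree less than $k$ by at most $C_k|J|^k$. Equivalence of norms on polynomials gives $|J|\sup_{3J}|P|^2\le C_k\int_J|P|^2$. The assertion follows.
\end{proof}

Let $s^k\le\e\le s$ with $s$ small. We apply the lemma with $J=[-s,s]$. By duality, for $I\subset[-s,s]$, $a\in L^2(I)$ and $h\in\R^m$,
\begin{equation}\label{N2}
N_{\lambda,s,\e}\Big(\int_Ib_0a\Big)\le C_k\frac{|I|}s\int_I|a|^2,\qquad N_{\lambda,s,\e}(X(x)h)\le C_k\frac{|h|^2}s.
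\end{equation}

We now state the improvement of flatness.

\begin{lem}\label{step}
There are constants $K_1\le K_2\le K_3\le\cdots$ and, for each $k\ge2$, constants $\Lambda_k\ge1$, $\delta_k\le1/(2\Lambda_k+2)$ and $\sigma_k>0$ with the following property. Assume that
\[
\Lip u\le A,\quad s\le\sigma_k,\quad s^k\le\e\le s,\quad\mbox{and}\quad u\mbox{ is }(s,\e,K_k)\mbox{-flat}.
\]
Set $t:=\delta_ks$, $\e':=\max\{t^{1/2}\e,\,t^k\}$ and
\begin{equation}\label{op}
u':=T_t\,\check T_{(\Lambda_k+1)t}\,T_{\Lambda_kt}\,u.
\end{equation}
Then $\e'\le\delta_k\e$, the function $u'$ is $(t,\e',K_k)$-flat, and $\|u'-u\|_\infty\le27K_k\e$.
\end{lem}

\begin{proof}
We omit the index $k$ from $\Lambda,K,\delta,\sigma$. These constants will be chosen in this order. The inequality $\e'\le\delta\e$ holds if $\sigma\le\delta$.

Fix $x\in M$, and let $\lambda$ be given by the flatness of $u$ at $x$. We use the coordinates of Proposition \ref{frame} based at $(x,\lambda)$, and write
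\[
N:=N_{\lambda,s,\e},\qquad\rho:=\e+N,\qquad N':=N_{\lambda,t,\e'}.
\]
Note that $N\le N'$. For a function $w$ on $M$, set
\[
w^{[\tau]}(y):=w(\Psi_\tau(y))-g(\tau,y)-u(x).
\]
We follow the three operations in (\ref{op}) through the times $0$, $\Lambda t$, $-t$, $0$:
\[
f_0:=u^{[0]},\quad f_1:=(T_{\Lambda t}u)^{[\Lambda t]},\quad f_2:=(\check T_{(\Lambda+1)t}T_{\Lambda t}u)^{[-t]},\quad f_3:=(u')^{[0]}.
\]
By Proposition \ref{LO}, these functions are bounded and Lipschitz on $\{|y|\le r_0\}$, with constant $C$. We extend them to $C$-Lipschitz functions on $\R^n$ in such a way that $f_0+\lambda y$ is $2A$-Lipschitz. By (\ref{N1}),
\begin{equation}\label{far}
1+|y|\le Cs\rho(y)\quad\mbox{for }|y|\ge r_0/2.
\end{equation}
In particular, $|f_0|\le K\rho$ on $\R^n$ if $\sigma$ is small.

\medskip
\noindent\underline{Step 1: Reduction to a linear control system.}
For an interval $I\subset[-t,\Lambda t]$, define
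\begin{align*}
S_If(y)&:=\inf_a\Big\{f\Big(y-\int_Ib_0a\Big)+\int_I\ell_0(\tau,a)\Big\},\\
\check S_If(y)&:=\sup_a\Big\{f\Big(y+\int_Ib_0a\Big)-\int_I\ell_0(\tau,a)\Big\}.
\end{align*}
These operators do not increase Lipschitz constants. We claim that
\begin{equation}\label{model}
|f_3|\le27K\rho,\qquad\big|f_3-S_{[-t,0]}\,\check S_{[-t,\Lambda t]}\,S_{[0,\Lambda t]}f_0\big|\le CKs\rho.
\end{equation}
We give the estimates for $S_I$; those for $\check S_I$ are symmetric.

Let $f$ be $C$-Lipschitz with $|f|\le B\rho$, where $1\le B\le9K$. Put $E:=\int_I|a|^2$ and $z:=y-\int_Ib_0a$. By (\ref{N2}),
\[
\rho(z)\le2\rho(y)+C_k\Lambda\delta E.
\]
Hence, if $\delta$ is small in terms of $k$, $\Lambda$ and $K$, then (\ref{ell0}) gives
\begin{equation}\label{coer}
f(z)+\int_I\ell_0(\tau,a)\ge-2B\rho(y)+c_0E.
\end{equation}
The control $a=0$ has cost $f(y)\le B\rho(y)$. Therefore $|S_If|\le2B\rho$, and an optimal control satisfies $E\le CB\rho(y)$. After decreasing $\delta$, it also satisfies $\rho(z)\le3\rho(y)$. Consequently, for two such functions $f$ and $\tilde f$,
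\begin{equation}\label{stab}
|f-\tilde f|\le\theta\rho\quad\Longrightarrow\quad|S_If-S_I\tilde f|\le3\theta\rho.
\end{equation}

Now let $I=[\tau_1,\tau_2]$, and suppose that $f$ extends $w^{[\tau_1]}$, where $\Lip w\le C$. Let $|y|\le r_0/2$. By Propositions \ref{LO} and \ref{frame},
\[
(T_{|I|}w)^{[\tau_2]}(y)=\inf\Big\{f(y(\tau_1))+\int_I\ell(\tau,y(\tau),a):\ \dot y=b(\tau,y)a,\ y(\tau_2)=y\Big\}.
\]
Both here and in $S_If$, we may restrict ourselves to controls with $E\le Cs$, because $w$ and $f$ are Lipschitz. For these controls, $|y(\tau)|\le|y|+C\sqrt{sE}<r_0$. By (\ref{ell1}), the Lipschitz bounds on $f$ and $b$, and (\ref{N1}), the costs of the same control in the two problems differ by at most
\[
C\int_I|y(\tau)||a|\,d\tau\le C\big(|y|+\sqrt{sE}\big)\sqrt{sE}\le Cs\big(\rho(y)+E\big).
\]
In view of (\ref{coer}), for small $s$ the optimal controls of both problems satisfy $E\le CB\rho(y)$. It follows that
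\begin{equation}\label{one}
\big|(T_{|I|}w)^{[\tau_2]}-S_If\big|\le CBs\rho,\quad\mbox{and hence}\quad\big|(T_{|I|}w)^{[\tau_2]}\big|\le3B\rho.
\end{equation}
For the extended functions $f_i$, the first inequality also holds on $\{|y|\ge r_0/2\}$ by (\ref{far}), and then so does the second. Applying (\ref{stab}) and (\ref{one}) successively with $B=K,3K,9K$, we obtain (\ref{model}).

\medskip
\noindent\underline{Step 2: Regularity for the linear system.}
Put $I:=[-t,0]$, $J:=[-t,\Lambda t]$, $\eta_I:=\e'$ and $\eta_J:=(\Lambda+1)\e'$. Set $G_I:=\Gamma_I+\eta_I$ and
\[
\mathcal C_I(y):=\inf\Big\{\int_I\ell_0(\tau,a)+\frac{|e|^2}{\eta_I}:\ y=\int_Ib_0a+e\Big\},
\]
and define $G_J$ and $\mathcal C_J$ likewise. The convex function $\mathcal C_I$ has the Legendre transform
\[
\xi\mapsto\int_I\ell_0^*(\tau,\xi b_0(\tau))\,d\tau+\frac{\eta_I}4|\xi|^2.
\]
By (\ref{ell0}), the Hessian of this transform is comparable to $G_I$. Thus,
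\begin{equation}\label{hess}
2c_0G_I^{-1}\le D^2\mathcal C_I\le CG_I^{-1},\quad\mbox{and similarly}\quad D^2\mathcal C_J\le CG_J^{-1}.
\end{equation}
We take $\sigma$ so small that $s^{2k+1}\le t^k\le\e'$. Then Lemma \ref{gram} gives
\begin{equation}\label{GG}
G_I\le\frac{C_k}\Lambda G_J,\qquad\Gamma_{[-t,t]}+\e'\le C_kG_I.
\end{equation}

Define
\[
\varphi(y):=\sup_z\{S_{[0,\Lambda t]}f_0(z)-\mathcal C_J(z-y)\},\qquad F(y):=\inf_z\{\varphi(z)+\mathcal C_I(y-z)\}.
\]
On $C$-Lipschitz functions, the additional variable $e$ changes $\check S_J$ and $S_I$ by at most $C\eta_J$ and $C\eta_I$, respectively. Hence, by (\ref{model}),
\begin{equation}\label{close}
|f_3-F|\le C\Lambda\e'+CKs\rho.
\end{equation}

Let $Q(y):=\langle G_I^{-1}y,y\rangle$. By (\ref{hess}) and (\ref{GG}), we can fix $\Lambda$, independently of $K$ and $\delta$, such that $\varphi+\frac{c_0}2Q$ is convex. Since $\mathcal C_I-c_0Q$ is convex and
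\[
-\tfrac12Q(z)+Q(y-z)+Q(y)=\tfrac12Q(2y-z),
\]
the function $\varphi(z)+\mathcal C_I(y-z)+c_0Q(y)$ is jointly convex in $(y,z)$. Therefore $F+c_0Q$ is convex. On the other hand, $F-CQ$ is concave, being an infimum of concave functions. Thus $F$ is differentiable, and with $\xi:=DF(0)$,
\[
|F(y)-F(0)-\xi y|\le CQ(y)\le C_kN'(y).
\]
If $\sigma$ is small, then $CKs\rho\le\e'+N'$. Setting $\lambda':=\lambda+\xi$, we deduce from (\ref{close}) that
\begin{equation}\label{new}
|f_3(y)-f_3(0)-\xi y|\le C_k\Lambda\big(\e'+N'(y)\big)\quad\mbox{on }\R^n,
\end{equation}
where $C_k$ does not depend on $K$. For $|y|\le r_0$, the left-hand side equals $|u'(x+y)-u'(x)-\lambda'y|$.

The function $F+\lambda y$ is obtained from $f_0+\lambda y$ by translations, additions of constants, infima and suprema. Hence it is $2A$-Lipschitz, and $|\lambda'|\le2A$.

\medskip
\noindent\underline{Step 3: Change of the extremal.}
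It remains to replace $N'$ in (\ref{new}) by $N_{\lambda',t,\e'}$. In this step, $C'$ may depend on $k$, $\Lambda$ and $K$.

By (\ref{model}) and (\ref{new}), we have $|\xi y|\le C'(\e+N'(y))$ for all $y$. Choosing $y=(\Gamma_{[-t,t]}+\e')\xi^{\mathsf T}/(2C')$, we obtain
\begin{equation}\label{xi}
\int_{-t}^t|\xi b_0(\tau)|^2\,d\tau\le C'\e.
\end{equation}
Write the extremal through $(x,\lambda')$ as $\Psi_\tau(y(\tau))$, with control $v+a$ and covector $\lambda'(\tau)$. Set $\zeta(\tau):=\lambda'(\tau)D\Psi_\tau(y(\tau))-g_y(\tau,y(\tau))$, which is bounded. In these variables, (\ref{ham}) becomes
\[
\dot y=ba,\quad\zeta b=\ell_a,\quad\dot\zeta=\ell_y-\zeta\,\partial_y(ba),\qquad y(0)=0,\quad\zeta(0)=\xi.
\]
By (\ref{ell1}), $|y|+|\zeta-\xi|\le C\int_{-t}^t|a|$ on $[-t,t]$. The middle equation, (\ref{ell0}) and (\ref{ell1}) then give
\[
|a(\tau)|\le C|\xi b_0(\tau)|+C\int_{-t}^t|a|.
\]
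Integrating and using (\ref{xi}), we find $\int_{-t}^t|a|\le C'\sqrt{t\e}$.

The flows generated by the controls $v$ and $v+a$ differ in $C^1$ by at most $C\int_{-t}^t|a|$. Hence the matrices $b_0$ associated with $\lambda$ and $\lambda'$ differ by at most $C'\sqrt{t\e}$ on $[-t,t]$. For small $\sigma$, the Gramian $\Gamma'$ associated with $\lambda'$ therefore satisfies
\[
\Gamma'_{[-t,t]}\le2\Gamma_{[-t,t]}+C't^2\e\le2\Gamma_{[-t,t]}+\e'.
\]
This implies $N'\le2N_{\lambda',t,\e'}$.

We choose $K:=\max\{K_{k-1},2C_k\Lambda\}$, with $C_k$ from (\ref{new}). Then $u'$ is $(t,\e',K)$-flat. Finally, $|u'(x)-u(x)|=|f_3(0)|\le27K\e$ by (\ref{model}).
\end{proof}

\subsection{Estimates at all scales}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $u_0$ be a Lipschitz subsolution, and set $A:=\Lip u_0+1$. We may suppose that the constants $\sigma_k$ of Lemma \ref{step} decrease to zero and satisfy
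\begin{equation}\label{sig}
\max\{K_k,C_k\}\le\sigma_k^{-1/2},\qquad\sigma_k^{1/2}\le\tfrac12\delta_k^{\,k},
\end{equation}
where $C_k$ is the constant in (\ref{N2}).

Choose a small $s_0\le\sigma_2$ and put $\e_0:=s_0$. Recall that $u_0$ is $(s_0,\e_0,K_1)$-flat. Given $(u_j,s_j,\e_j)$, let $k_j$ be the largest $k$ such that $s_j\le\sigma_k$. We apply Lemma \ref{step} with $k=k_j$ and set
\[
(u_{j+1},s_{j+1},\e_{j+1}):=(u',t,\e').
\]
The hypotheses of the lemma persist. Indeed, $k_j$ and $K_{k_j}$ are nondecreasing, and $s_{j+1}^{k_j}\le\e_{j+1}\le s_{j+1}$. Moreover, the total time used by the semigroups is at most $\sum_js_j\le2s_0$. Thus, for small $s_0$, Proposition \ref{LO} shows that every $u_j$ is a subsolution with $\Lip u_j\le A$.

We have $k_j\to\infty$ and $s_j^2\le s_{j+1}\le s_j/4$, and the ratio $\e_j/s_j$ is nonincreasing. By (\ref{sig}),
\[
\sum_{i\ge j}\|u_{i+1}-u_i\|_\infty\le27\sum_{i\ge j}s_i^{-1/2}\e_i\le Cs_j^{-1/2}\e_j.
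\]
Hence $u_j$ converges uniformly to a subsolution $u$ with $\Lip u\le A$ and $\|u-u_0\|_\infty\le Cs_0^{1/2}$. Since $s_0$ is arbitrarily small, it only remains to prove the regularity of $u$.

Fix $x\in M$. By the flatness of $u_j$, (\ref{N2}) and (\ref{sig}), there is $p_j\in\R^m$ such that, for small $h\in\R^m$,
\begin{equation}\label{scalej}
|u(x+X(x)h)-u(x)-p_j\cdot h|\le Cs_j^{-2}(\e_j+|h|^2).
\end{equation}
Fix $\beta\in(0,1)$ and an integer $k\ge8/(1-\beta)$. Once $k_j\ge k$, the second inequality in (\ref{sig}) gives
\[
\frac{\e_{j+1}}{s_{j+1}^k}\le\max\Big\{\frac12\,\frac{\e_j}{s_j^k},\,1\Big\}.
\]
Therefore $\e_j\le s_j^k$ for all large $j$. For small $r>0$, choose $j$ such that $\e_j\le r^2<\e_{j-1}$. Then $s_j\ge s_{j-1}^2\ge r^{4/k}$, and the right-hand side of (\ref{scalej}) is at most $Cr^{1+\beta}$ for $|h|\le r$.

The slopes chosen at the scales $r$ and $r/2$ thus differ by at most $Cr^\beta$, and they converge to some $p(x)$. Using also that $u$ is Lipschitz, we obtain, for small $h\in\R^m$ and $e\in T_xM$,
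\begin{equation}\label{taylor}
|u(x+(X(x)h+e))-u(x)-p(x)\cdot h|\le C_\beta|h|^{1+\beta}+2A|e|,
\end{equation}
where $C_\beta$ does not depend on $x$. In particular, $Xu(x)$ exists and equals $p(x)$.

Suppose that $\min\{d_X(x,x'),d_0(x,x')^{1/2}\}<r$ with $r$ small. Then $x'=x+(X(x)h_0+e_0)$ with $|h_0|\le r$ and $|e_0|\le Cr^2$. For $|h|\le r$, we have
\[
x'+X(x')h=x+\big(X(x)(h_0+h)+O(r^2)\big).
\]
Applying (\ref{taylor}) twice at $x$ and once at $x'$, we get $|(p(x')-p(x))\cdot h|\le C_\beta r^{1+\beta}$. Since $p$ is bounded, this proves (\ref{holder}), and in particular the continuity of $Xu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Proposition \ref{lip} provides a Lipschitz critical subsolution, to which we apply Theorem \ref{thm:reg}.
\end{proof}

\section{Nonexistence results}

\subsection{An example of step two}

We construct two curves which are calibrated by every $C^1_X$ critical subsolution and which branch from each other.

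\begin{proof}[Proof of Theorem \ref{thm:two}]
We use coordinates $(x,y,z,\xi,\eta)\in(-\pi,\pi]^5$ on $\T^5$. Let $\alpha\in C^\infty(\T)$ take values in $[0,\frac12]$, vanish on $[-3,0]$, and be positive and increasing on $(0,1]$. Set
\[
X_1:=\partial_x,\quad X_2:=\partial_y+\alpha(x)\partial_z,\quad X_3:=\partial_\xi,\quad X_4:=\cos\xi\,\partial_\eta+\sin\xi\,\partial_z.
\]
Together with $[X_3,X_4]$, these fields form a basis at every point.

Put $\nu:=\sqrt{1-\alpha^2}$ and $\psi(x):=\int_0^x(\nu-1)$ for $|x|\le3$. Let $\chi$ be a smooth cutoff which equals $1$ on $[-2,2]\times[-1,1]^4$ and is supported in the box $B:=(-3,3)\times(-2,2)^4$. We define the Lipschitz function
\[
u:=\chi\cdot\max\{z+\psi(x),0\}.
\]
Let $\Sigma$ be the union of the following three horizontal curves.
\begin{itemize}
\item $\Sigma_0$ is the circle $\{y=z=\xi=\eta=0\}$, with control $(1,0,0,0)$.
\item $\Sigma_1$ starts at the origin with control $(\nu,\alpha,0,0)$ and ends at $x=1$. Along it, $\chi=1$ and $\frac d{dx}(z+\psi)=\nu^{-1}-1$. Thus $z+\psi>0$ on $\Sigma_1\setminus\{0\}$.
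\item $\Sigma_2$ starts at the end of $\Sigma_1$ and follows $X_3$ up to $\xi=\pi$. It then runs in $\T^5\setminus\overline B$ to the point $(\pi,0,0,0,0)\in\Sigma_0$. This is possible by Chow's theorem.
\end{itemize}
Since $\psi<0$ on $(0,3]$, the function $u$ is smooth near every point of $\Sigma$ outside the arc $\Sigma_*:=\Sigma_0\cap\{-3\le x\le0\}$.

Let $\kappa(x)\ge0$ be smooth, equal to $1$ on $[-\frac12,\frac12]$, and supported in $(-1,1)$. We define $P,W:\Sigma\to\R^4$ by
\[
P:=\begin{cases}0&\mbox{on }\Sigma_*,\\ Xu&\mbox{on }\Sigma\setminus\Sigma_*,\end{cases}\qquad
W:=\begin{cases}\kappa\,(1,0,0,0)&\mbox{on }\Sigma_0,\\ \kappa\,(\nu,\alpha,0,0)&\mbox{on }\Sigma_1,\\ 0&\mbox{on }\Sigma_2.\end{cases}
\]
We claim that there is a smooth $H=\frac12|p|^2+\omega\cdot p-V$ such that
\begin{equation}\label{want}
\begin{cases}
H(q,Xu(q))\le0&\mbox{for a.e. }q\in\T^5,\\
H(q,p)=\frac12|p-P(q)|^2+W(q)\cdot(p-P(q))&\mbox{for }q\in\Sigma,\ p\in\R^4.
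\end{cases}
\end{equation}
These properties are preserved by partitions of unity, so it suffices to construct $H$ locally.
\begin{itemize}
\item Near a point outside $\Sigma$, take $H=\frac12|p|^2-C$ with $C$ large.
\item Near a point of $\Sigma\setminus\Sigma_*$, the function $W$ has a smooth extension. Take $H=\frac12|p-Xu|^2+W\cdot(p-Xu)$.
\item Near a point of $\Sigma_*$ with $x\le-1$, we have $\kappa=0$ and $|Xu|\le C(|z|+|\xi|)$ a.e. Take $H=\frac12|p|^2-C^2(z^2+\xi^2)$.
\item Near a point of $\Sigma_*$ with $x>-1$, take $H=\frac12|p|^2+\kappa p_1-\sin^2\xi$. Here $Xu$ is a.e. either $0$ or $(\nu-1,\alpha,0,\sin\xi)$, and $\kappa=1$ wherever $\alpha\ne0$. Thus (\ref{want}) follows from $\nu^2+\alpha^2=1$.
\end{itemize}
Since $u$ is Lipschitz and $H$ is convex in $p$, the function $u$ is a subsolution at level $0$. At points of $\Sigma_2$, we have $\min_pH=0$. Therefore $c(H)=0$.

Let $w\in C^1_X(\T^5)$ be any critical subsolution. By (\ref{want}),
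\[
W\cdot(Xw-P)\le-\tfrac12|Xw-P|^2\quad\mbox{on }\Sigma.
\]
On each $\Sigma_i$, the vector $W$ is a nonnegative multiple of the control $v$. It follows that the derivative $(Xw-P)\cdot v$ of $w-u$ along the curve is nonpositive, and that it vanishes only where $Xw=P$. The curve $\Sigma_0$ is closed, and so is the concatenation of $\Sigma_1$, $\Sigma_2$ and $\Sigma_0\cap\{x\le0\}$. Consequently, $Xw=P$ on $\Sigma$.

For small $x>0$, let $q_0\in\Sigma_0$ and $q_1\in\Sigma_1$ have first coordinate $x$. Then
\[
X_2w(q_1)-X_2w(q_0)=\alpha(x).
\]
Since $\alpha$ is increasing, the coordinates of $q_1$ satisfy $0\le y\le2x\alpha(x)$ and $0\le z\le2x\alpha(x)^2$. Following $X_2$ from $q_0$ for time $y$, we reach a point which differs from $q_1$ only in the $z$-coordinate, and by at most $2x\alpha(x)^2$. In step two, we have $d_X\le Cd_0^{1/2}$. Hence,
\[
d_X(q_0,q_1)\le C\sqrt x\,\alpha(x).
\]
Letting $x\to0$, we see that $w\notin C^{1,1}_X(\T^5)$.
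\end{proof}

\subsection{An example of step three}

In the next example, curves which drift very slowly away from a periodic orbit force all critical subsolutions to vary at the rate $d_X$ in a non-horizontal direction.

\begin{proof}[Proof of Theorem \ref{thm:three}]
On $\T^3$, with coordinates $(x,y,z)\in(-\pi,\pi]^3$, we set
\[
a(y):=1-\cos y,\qquad X_1:=\partial_x+a(y)\partial_z,\qquad X_2:=\partial_y.
\]
These fields have step three, because $a'(0)=0$ while $a'$ and $a''$ have no common zero. Note that $(a')^2=\sin^2y\le2a$. The Lagrangian of $H=\frac12|p|^2+p_1-V$ is
\[
L=\tfrac12(v_1-1)^2+\tfrac12v_2^2+V.
\]
Near $z=0$, the potential $V$ will be the smooth function
\[
V_0(y,z):=\begin{cases}\frac1{48}z^{-2/3}\big(e^{-2/z}-2e^{-1/z}\sin y\big)&\mbox{for }z>0,\\ 0&\mbox{for }z\le0.\end{cases}
\]

\medskip
\noindent\underline{Step 1: The critical value.}
For $\delta\ge0$, define $\zeta_\delta(y,z)$ by
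\[
\zeta_\delta^3+(a+\delta)\zeta_\delta=z,\quad\mbox{and set}\quad\theta_\delta:=\frac a{3\zeta_\delta^2+a+\delta}\in[0,1].
\]
For $\delta>0$, we have $X_1\zeta_\delta=\theta_\delta$ and
\[
|X_2\zeta_\delta|^2=\frac{(a')^2\zeta_\delta^2}{(3\zeta_\delta^2+a+\delta)^2}\le\frac23\theta_\delta.
\]
Hence the smooth function $u_\delta:=-\frac12\zeta_\delta$ satisfies
\begin{equation}\label{udelta}
\tfrac12|Xu_\delta|^2+X_1u_\delta\le-\tfrac14\theta_\delta.
\end{equation}
For $z>0$, we have $\zeta_0\le z^{1/3}$ and $z^{-2/3}e^{-1/z}\le1$. Therefore,
\[
-V_0\le\min\Big\{\frac1{24},\,\frac{\sin^2y}{48z^{2/3}}\Big\}\le\frac18\min\Big\{1,\,\frac a{3z^{2/3}}\Big\}\le\frac14\theta_0.
\]
The function $V_0$ is continuous and vanishes on the circle $\{y=z=0\}$, and $\theta_\delta\to\theta_0$ locally uniformly outside this circle. Thus $-V_0\le\frac14\theta_\delta+o(1)$ uniformly as $\delta\to0$.

Let $\chi(z)$ and $\chi_1(z)$ be smooth cutoffs with values in $[0,1]$, supported in $(-1,1)$, such that $\chi_1=1$ near $0$ and $\chi=1$ near the support of $\chi_1$. We define
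\[
V:=\chi V_0+C(1-\chi_1).
\]
The functions $X(\chi u_\delta)$ are bounded independently of $\delta$. Hence, for large $C$, (\ref{udelta}) gives $H(\cdot,X(\chi u_\delta))\le o(1)$ on $\T^3$. The uniform limit $-\frac12\chi\zeta_0$ is therefore a subsolution at level $0$. The circle $\{y=z=0\}$ with control $(1,0)$ is a closed curve of zero action, so there are no subsolutions at negative levels. Thus $c(H)=0$.

\medskip
\noindent\underline{Step 2: Oscillation of critical subsolutions.}
For small $z>0$, put $Y(z):=\arcsin(e^{-1/z})$. Consider a horizontal curve in the surface $\{y=Y(z)\}$ with $v_1=1$. Then $\dot z=a$ and $v_2=Y'a$. On this surface, $V=-\frac1{48}z^{-2/3}\sin^2y$ and $\sin^2y\ge a$. Consequently, for small $z$,
\[
L\,dt=\Big(\frac12(Y')^2a+\frac Va\Big)dz\le-\frac1{96}z^{-2/3}\,dz.
\]

Let $w$ be a critical subsolution. We apply (\ref{eq:dom}) to the part of this curve between the heights $h/2$ and $h$, and to all of its translates in $x$. The endpoints can be moved along $X_2$ to $\{y=0\}$, which changes $w$ by $O(e^{-1/h})$. Integrating in $x$, we find $c_1>0$ such that
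\begin{equation}\label{osc}
\int_\T\big(w(x,0,h)-w(x,0,h/2)\big)\,dx\le-c_1h^{1/3}\quad\mbox{for small }h>0.
\end{equation}

Now choose $r\approx h^{1/3}$ such that $r\,a(r)=h/2$. Starting at $(x,0,h/2)$ and following $X_2$, $X_1$, $-X_2$, $-X_1$, each for time $r$, we arrive at $(x,0,h)$. The control of this path has integral zero. If $Xw$ were continuous, we would therefore have
\[
w(x,0,h)-w(x,0,h/2)=o(h^{1/3})\quad\mbox{uniformly in }x.
\]
This contradicts (\ref{osc}).
\end{proof}

\begin{rem}
By (\ref{osc}), no critical subsolution in this example is Lipschitz. In particular, the Lipschitz hypothesis cannot be removed from Theorem \ref{thm:reg}, even under H\"ormander's condition.
\end{rem}

\section{Appendix: Existence of weak KAM solutions}

For completeness, we give the standard argument for the fact used in Section 3.

\begin{lem}[cf. \cite{Fa,AL2}]\label{kam}
Assume $(\ref{norm})$, H\"ormander's condition and $c(H)=0$. Then there is a subsolution $u$ such that $T_tu=u$ for all $t>0$.
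\end{lem}

\begin{proof}
Let $w$ be a subsolution. The functions $T_tw$ are nondecreasing in $t$ and satisfy (\ref{eq:dom}). Hence they are equi-Lipschitz with respect to $d_X$.

Suppose that they are unbounded. Then $T_{t_0}w\ge w+1$ for some $t_0>0$, and so
\[
\tilde w:=\inf_{s\ge0}\,(T_sw-s/t_0)
\]
is finite and continuous. It satisfies $\tilde w\le T_t\tilde w-t/t_0$ for all $t>0$. By Proposition \ref{dom} applied to $H+1/t_0$, it is a subsolution at level $-1/t_0$. This contradicts $c(H)=0$.

Thus $T_tw$ converges uniformly as $t\to\infty$. Since each $T_t$ is nonexpansive in the supremum norm, the limit is a fixed point of the semigroup, and it satisfies (\ref{eq:dom}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari and U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{AL1} A. Agrachev and P. Lee, Optimal transportation under nonholonomic constraints, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 6019--6047.

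\bibitem{AL2} A. Agrachev and P. Lee, Continuity of optimal control costs and its application to weak KAM theory, \emph{Calc. Var. Partial Differential Equations} \textbf{39} (2010), 213--232.

\bibitem{BC} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations}, Birkh\"auser, 1997.

\bibitem{Be1} P. Bernard, Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation on compact manifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{40} (2007), 445--452.

\bibitem{Be2} P. Bernard, Lasry--Lions regularization and a lemma of Ilmanen, \emph{Rend. Semin. Mat. Univ. Padova} \textbf{124} (2010), 221--229.

\bibitem{Ca} L. A. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, \emph{Ann. of Math.} \textbf{130} (1989), 189--213.

\bibitem{CM} P. Cannarsa and C. Mendico, Aubry set for sub-Riemannian control systems, arXiv preprint, 2022.

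\bibitem{CR} P. Cannarsa and L. Rifford, Semiconcavity results for optimal control problems admitting no singular minimizing controls, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{25} (2008), 773--802.

\bibitem{CJT} Y. Chitour, F. Jean and E. Tr\'elat, Genericity results for singular curves, \emph{J. Differential Geom.} \textbf{73} (2006), 45--73.

\bibitem{Fa} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, lecture notes, 2008.

\bibitem{FS} A. Fathi and A. Siconolfi, Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation, \emph{Invent. Math.} \textbf{155} (2004), 363--388.

\bibitem{Go} D. A. Gomes, Hamilton--Jacobi methods for vakonomic mechanics, \emph{NoDEA Nonlinear Differential Equations Appl.} \textbf{14} (2007), 233--257.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} \textbf{55} (1986), 257--266.

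\bibitem{Ma} J. N. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, \emph{Math. Z.} \textbf{207} (1991), 169--207.

\bibitem{MR} T. Mietton and L. Rizzi, Branching geodesics in sub-Riemannian geometry, \emph{Geom. Funct. Anal.} \textbf{30} (2020), 1139--1151.

\bibitem{MM} A. Montanari and D. Morbidelli, On the lack of semiconcavity of the subRiemannian distance in a class of Carnot groups, \emph{J. Math. Anal. Appl.} \textbf{444} (2016), 1652--1674.

\bibitem{Mo} R. Montgomery, Abnormal minimizers, \emph{SIAM J. Control Optim.} \textbf{32} (1994), 1605--1620.

\bibitem{Za} M. Zavidovique, Existence of $C^{1,1}$ critical subsolutions in discrete weak KAM theory, \emph{J. Mod. Dyn.} \textbf{4} (2010), 693--714.

\end{thebibliography}

\end{document}
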